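\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\m}{\mathfrak m}
\newcommand{\sm}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\colon\thinspace}
\newcommand{\cotensor}{\mathbin{\square}}
\newcommand{\Spectra}{\textsc{Spectra}_\Gamma}
\newcommand{\Comod}{\textsc{Comod}}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spf}{Spf}
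\DeclareMathOperator{\Tot}{Tot}

\title{Comodule Primitives and the Annular Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peterson's annular tower realizes, in $K(d)$--local spectra, the filtration of the functions on a formal curve by order of vanishing.  We give a short proof of his theorem.  The tower is obtained by repeatedly coning off the primitives of a comodule, and its layers are computed by a Thom isomorphism.  The proof uses no spectral sequences, and it removes the hypothesis that the prime be large.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a formal group of finite height $d$ over a perfect field $k$ of characteristic $p$, and let $E$ be its Morava $E$--theory.  A suitably even space $X$ has an associated formal scheme $X_E = \Spf E^0 X$, and one can ask which constructions on this scheme come from constructions on $X$.  The basic example is $\CP^\infty$, whose formal scheme is a curve.  Its skeleta realize the infinitesimal neighborhoods of the origin, the bottom cell realizes the cotangent line, and the higher cells are smash powers of the bottom one.

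Peterson~\cite{Peterson} showed that, at large primes, this picture holds $\Gamma$--locally whenever $X_E$ is a \textit{formal curve}, that is, whenever $E^* X$ is even and $E^0 X$ is a power series algebra over $E^0$ in one variable.\footnote{Evenness is part of the definitions of $X_E$ and of a formal curve spectrum in \cite[Sections 2.1 and 2.4]{Peterson}.}  We prove his theorem in the following form.

\begin{theorem*}
To each pointed space $X$ there is functorially associated a tower of $\Gamma$--local spectra
\begin{center}
\begin{tikzcd}
C_0^\infty \arrow{r} & C_1^\infty \arrow{r} & C_2^\infty \arrow{r} & \cdots \\
C_0^0 \arrow[u, "\fib"] & C_1^1 \arrow[u, "\fib"] & C_2^2 \arrow[u, "\fib"] &
\end{tikzcd}
\end{center}
with natural $\Gamma$--local equivalences $C_0^0 \simeq \Sph$, $C_0^\infty \simeq \Sigma^\infty_+ X$, and $C_1^\infty \simeq \Sigma^\infty X$.  Suppose that $X_E$ is a formal curve, and let $I \subset E^* X$ be the ideal of the basepoint.  Then, for every prime $p$ and every $n \ge 0$:
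\begin{enumerate}
\item The maps in the tower induce isomorphisms $E^* C_n^\infty \cong I^n$ and $E^* C_n^n \cong I^n / I^{n+1}$.  In particular, $E^0 C_1^1$ is the cotangent space $T_0^* X_E$.
\item There is an equivalence $C_n^n \simeq (C_1^1)^{\sm n}$.
\end{enumerate}
\end{theorem*}

In \cite{Peterson} the stages of the tower are cotensor powers of a cobimodule, and the difficulty is to compute the homology of the totalizations that define them.  This is done through the exact couple of a cobar spectral sequence, the Hopkins--Sadofsky spectral sequence of derived limits of comodules, and local Smith--Toda complexes.  The layers are then recognized from their Morava modules, using the injection of the Picard group into its algebraic approximation.  The Smith--Toda complexes and this injection each require $p \gg d$.

We use none of these tools.  Write $C = \Sigma^\infty_+ X$ and $M = \Sigma^\infty X$, and let $P$ be the functor of primitives on $C$--comodules.  A coordinate on the curve is a Thom class for $M$, so it gives an equivalence of comodules $E \sm M \simeq E \sm C$.  Since $E \sm C$ is cofree, the calculation for $C_1^1 = PM$ reads
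\[
E \sm PM \simeq P(E \sm M) \simeq P(E \sm C) \simeq E.
\]
The first equivalence is an instance of a projection formula $Y \sm PN \simeq P(Y \sm N)$.  The formula is immediate for cofree $N$, hence for $N = E \sm M$, and it passes to $N = M$ because $E$ generates the $\Gamma$--local category as a thick ideal.  That last fact, due to Hopkins and Ravenel, is our only deep input, and the original proof needs it as well \cite[Appendix A.2]{Peterson}.  Part (2) follows from the same projection formula and a triangle identity.

Peterson expected the restriction on $p$ to be unnecessary.  Removing it also extends his cell decomposition:

\begin{corollary*}
At every prime, $\Sigma^\infty_+ K(\Z, d+1)$ has a $\Gamma$--local cell structure with one cell $T^{\sm n}$ for each $n \ge 0$, where $T$ is an invertible spectrum defined without choices.
\end{corollary*}

\subsection{Acknowledgement of earlier work}

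The tower is Peterson's, as are its description by iterated cotensoring and the splitting of $\Sph \cotensor_C \Sph$ \cite[Section 2.5]{Peterson}; these are the models for Definition~\ref{Tower} and Theorem~\ref{Powers}.  Filtering a comodule by iterated primitives is standard in algebra; see for instance Salch~\cite[Section 4]{Salch}.  Our Thom isomorphism takes the form given to it by Mahowald and Ray~\cite{MahowaldRay}.  At odd primes, Westerland~\cite[Section 4]{Westerland} exhibits $\Sigma^\infty K(\Z_p, d+1)$ as an actual $\Gamma$--local Thom spectrum and obtains a cell filtration in that example by other means.

The use of nilpotence to move a smash product past a limit is also well established: see Devinatz--Hopkins~\cite[Section 5]{DevinatzHopkins}, Mathew~\cite[Section 2]{MathewExamples}, and the construction of the determinant sphere by Barthel, Beaudry, Goerss, and Stojanoska~\cite[Section 2]{BBGS}.  Barthel and Pstr\k{a}gowski~\cite{BarthelPstragowski} have given another construction of the inverse limit spectral sequence, but we know of no proof of the Theorem other than Peterson's.

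\subsection{Notational conventions}

We work in the $\infty$--category $\Spectra$ of $\Gamma$--local, or equivalently $K(d)$--local, spectra.  The sphere $\Sph$, suspension spectra, smash products, and colimits are all implicitly localized.  We write $\m = (p, u_1, \ldots, u_{d-1})$ for the maximal ideal of $E^0$, and $K = E/\m$ for Morava $K$--theory, regarded as an associative $E$--algebra.  Section numbers in \cite{Peterson} refer to the arXiv version.

\section{Comodule spectra and their primitives}

\subsection{Motivation: the primitive filtration}

Let $H$ be the coalgebra dual to $k[\![x]\!]$, with basis $\beta_0, \beta_1, \ldots$ dual to the powers of $x$.  The primitives of $H$, as a comodule over itself, are spanned by $\beta_0$.  The primitives of $H / \beta_0$ are spanned by $\beta_1$, and so on.  After $n$ steps the quotient is dual to the ideal $(x^n)$.  This ideal is free of rank one, so each quotient is again isomorphic to $H$.  We will carry out the same procedure with spectra, where the last statement becomes true after smashing with $E$.

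\subsection{Definitions and constructions}

Let $X$ be a pointed space.  The diagonal makes $C = \Sigma^\infty_+ X$ a coalgebra in $\Spectra$, with counit $\eps\co C \to \Sph$, and the basepoint gives a coalgebra map $\eta\co \Sph \to C$.  Let $\Comod_C$ be the $\infty$--category of right $C$--comodules, that is, the opposite of the category of right $C$--modules in $\Spectra^{\mathrm{op}}$.  We write $\psi\co N \to N \sm C$ for the coaction, and we use the following formal properties \cite[Sections 4.2.3, 4.2.4, and 4.3.2]{LurieHA}.
\begin{itemize}
\item $\Comod_C$ is stable and cocomplete.  The forgetful functor $U$ to $\Spectra$, which we usually suppress, preserves colimits and detects equivalences.
\item A spectrum $Y$ and a comodule $N$ give a comodule $Y \sm N$, with coaction $1 \sm \psi$.
\item The cofree functor $Y \mapsto Y \sm C$ is right adjoint to $U$, with unit $\psi$ and counit $1 \sm \eps$.
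\item Corestriction along $\eta$ makes each spectrum $Y$ into a \textit{trivial} comodule $\iota Y$.  We have $U \iota = \mathrm{id}$ and $\iota(Y \sm Z) = Y \sm \iota Z$.
\end{itemize}
The functor $\iota$ preserves colimits and $\Spectra$ is presentable, so $\iota$ has a right adjoint.

\begin{definition}\label{Tower}
The functor of \textit{primitives} $P\co \Comod_C \to \Spectra$ is the right adjoint of $\iota$.  Write $u_Y\co Y \to P \iota Y$ for the unit and $j_N\co \iota P N \to N$ for the counit, and set $QN = \cofib j_N$.  The \textit{annular tower} is
\[
C \to QC \to Q^2 C \to \cdots,
\]
with stages $C_n^\infty = Q^n C$ and fibers $C_n^n = P Q^n C$.
\end{definition}

\begin{lemma}\label{Cofree}
For every spectrum $Y$, the following composite is an equivalence:
\[
e_Y\co P(Y \sm C) \xrightarrow{j} Y \sm C \xrightarrow{1 \sm \eps} Y.
\]
\end{lemma}
\begin{proof}
It is the counit of the composite adjunction, whose left adjoint is $U \iota = \mathrm{id}$.
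\end{proof}

\begin{lemma}\label{Functorial}
The tower is functorial in $X$, and $C_0^0 \to C_0^\infty \to C_1^\infty$ is naturally equivalent to $\Sph \xrightarrow{\eta} \Sigma^\infty_+ X \to \Sigma^\infty X$.
\end{lemma}
\begin{proof}
Corestriction makes the categories $\Comod_C$ the fibers of a cocartesian fibration over pointed spaces \cite[Corollary 4.2.3.2]{LurieHA}.  Both $U$ and $\iota$ commute with corestriction, so their fiberwise right adjoints assemble into right adjoints relative to the base, by the dual of \cite[Proposition 7.3.2.6]{LurieHA}.  Thus the cofree comodule $C$ is a section of the fibration, and $\iota P \to \mathrm{id} \to Q$ is a sequence of endofunctors of its total category.  This gives functoriality.  The equivalence $e_{\Sph}\co PC \to \Sph$ is natural in $X$, and naturality for $* \to X$ shows that it identifies $j_C$ with $\eta$.
\end{proof}

\subsection{Computational tools}

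We recall two known facts about $E$.  The first is a form of Nakayama's lemma (cf.\ \cite[Proposition 2.5]{HoveyStrickland}).

\begin{lemma}\label{Nakayama}
A $\Gamma$--local $E$--module $W$ vanishes if either $K \sm_E W$ or the $E$--linear dual $F_E(W, E)$ vanishes.
\end{lemma}
\begin{proof}
The module $K$ is built from $E$ by coning off $p, u_1, \ldots, u_{d-1}$.  If $F_E(W, E) = 0$, it follows that $F_K(K \sm_E W, K) = F_E(W, K) = 0$, and so $K \sm_E W = 0$ because $K_*$ is a graded field.  Since $\m$ is an invariant ideal, it maps to zero in $K_0 E$, so it acts by zero on the $K$--homology of any $E$--module.  Coning off an element of $\m$ is therefore injective on $K$--homology, and $K_* W$ embeds in $K_*(K \sm_E W) = 0$.
\end{proof}

A \textit{thick ideal} of $\Spectra$ is a full stable subcategory closed under retracts and under smashing with arbitrary objects.

\begin{theorem}[{Hopkins--Ravenel \cite[Chapter 8]{Ravenel}; see \cite[Theorem 4.18, Proposition 10.10]{MathewGalois} or \cite[Section 4]{Heard}}]\label{HopkinsRavenel}
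At every prime, a thick ideal of $\Spectra$ which contains $E$ contains $\Sph$.\footnote{The references treat the theory $E_d$ of the Honda group over $\F_{p^d}$, and the general case follows.  Since $\Gamma$ is isomorphic to the Honda group over $\bar k$, there are ring maps $E \to E' \leftarrow E_d$ to the theory $E'$ over $\bar k$.  Lifting an $\F_{p^d}$--basis of $\bar k$ and applying Lemma~\ref{Nakayama} writes $E'$ as a sum of copies of $E_d$.  So $E_d$ is a retract of $E'$, which is a retract of $E \sm E'$.} \qed
\end{theorem}

We apply this to the projection formula for $P$.

\begin{definition}
For a spectrum $Y$ and a comodule $N$, let
\[
\theta_{Y,N}\co Y \sm PN \to P(Y \sm N)
\]
be the adjoint of $1 \sm j_N$.  Call $N$ \textit{tame} if $\theta_{Y,N}$ is an equivalence for all $Y$.
\end{definition}

\begin{lemma}\label{Tame}
The tame comodules form a thick subcategory which contains $C$ and is closed under $Z \sm -$ for every spectrum $Z$.  If $E \sm N$ is tame, then so is $N$.
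\end{lemma}
\begin{proof}
Each $\theta_{Y,-}$ is a natural transformation of exact functors, which gives thickness.  The identity $e_Y \circ \theta_{Y,C} = 1 \sm e_{\Sph}$ and Lemma~\ref{Cofree} show that $C$ is tame.  The identity
\[
\theta_{Y \sm Z, N} = \theta_{Y, Z \sm N} \circ (1 \sm \theta_{Z,N})
\]
shows that $Z \sm N$ is tame whenever $N$ is.  Consequently, for any comodule $N$, the spectra $Z$ with $Z \sm N$ tame form a thick ideal.  If this ideal contains $E$, it contains $\Sph$ by Theorem~\ref{HopkinsRavenel}.
\end{proof}

Put $A = E^* X$ and $I = \ker(\eta^*\co A \to E^*)$.  The cohomology of a comodule $N$ is naturally an $A$--module: the product of $a \in E^* N$ and $f \in A$ is the composite of $(a \sm f) \circ \psi$ with the multiplication of $E$.  For $N = C$ this is the cup product.  On a trivial comodule, $A$ acts through $\eta^*$.

\begin{theorem}\label{Thom}
Let $N$ be a comodule such that $E^* N$ is a free $A$--module on one generator $a \in E^0 N$.  Then $N$ is tame, $E \sm PN \simeq E$ as $E$--modules, and $j^*\co E^* N \to E^* PN$ is surjective with kernel $aI$.
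\end{theorem}
\begin{proof}
Extend $a$ to an $E$--linear map $\bar a\co E \sm N \to E$, and let $\varphi\co E \sm N \to E \sm C$ be the adjoint map of comodules, so that $(1 \sm \eps) \circ \varphi = \bar a$.  On underlying spectra, $\varphi$ is the $E$--linear composite
\[
E \sm N \xrightarrow{1 \sm \psi} E \sm N \sm C \xrightarrow{\bar a \sm 1} E \sm C.
\]
Its $E$--linear dual induces the map $A \to E^* N$ given by $f \mapsto af$, which is an isomorphism by hypothesis.  Lemma~\ref{Nakayama}, applied to the cofiber, shows that $\varphi$ is an equivalence.  By Lemma~\ref{Tame}, $E \sm N \simeq E \sm C$ is tame, and hence so is $N$.

It follows that the top row of this commutative diagram consists of equivalences:
\begin{center}
\begin{tikzcd}
E \sm PN \arrow[r, "\theta"] \arrow[rd, "1 \sm j"'] & P(E \sm N) \arrow[r, "P\varphi"] \arrow[d, "j"] & P(E \sm C) \arrow[r, "e_E"] \arrow[d, "j"] & E \\
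& E \sm N \arrow[r, "\varphi"] & E \sm C. \arrow[ru, "1 \sm \eps"'] &
\end{tikzcd}
\end{center}
The lower route is the $E$--linear extension of $j^* a$, which is therefore an equivalence.  Dualizing, $E^* PN$ is a free $E^*$--module on $j^* a$.  Finally, $j$ is a comodule map out of a trivial comodule, so $j^*(af) = j^*(a)\, \eta^*(f)$.  Thus $j^*$ is surjective with kernel $aI$.
\end{proof}

\subsection{The case of a formal curve}

Suppose now that $X_E$ is a formal curve, with $E^0 X \cong E^0[\![t]\!]$.  In degree zero $\eta^*$ is a surjection of local rings, so $\eta^*(t) \in \m$.  Hence $x = t - \eta^*(t)$ is again a power series generator, and $I = (x)$.  In particular, $I^n$ is a free $A$--module on $x^n$.

\begin{theorem}\label{Cohomology}
For each $n \ge 0$, the map $C \to C_n^\infty$ identifies $E^* C_n^\infty$ with $I^n \subseteq A$, the comodule $C_n^\infty$ is tame, and restriction to $C_n^n$ induces an isomorphism $I^n / I^{n+1} \cong E^* C_n^n$.
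\end{theorem}
\begin{proof}
The first claim is trivial for $n = 0$.  Suppose it holds for $n$.  The identification is $A$--linear, so Theorem~\ref{Thom} applies to $N = C_n^\infty$ and $a = x^n$.  It shows that $C_n^\infty$ is tame and that $E^* C_n^\infty \to E^* C_n^n$ is surjective with kernel $I^{n+1}$.  By surjectivity, the long exact sequence of $C_n^n \to C_n^\infty \to C_{n+1}^\infty$ identifies $E^* C_{n+1}^\infty$ with this kernel.  That is the first claim for $n + 1$.
\end{proof}

\begin{theorem}\label{Powers}
There are equivalences $C_{n+1}^{n+1} \simeq C_n^n \sm C_1^1$, and hence $C_n^n \simeq (C_1^1)^{\sm n}$.
\end{theorem}
\begin{proof}
For any comodule $N$, the composite
\[
PN \xrightarrow{u_{PN}} P \iota P N \xrightarrow{P j_N} PN
\]
is the identity.  Since $P$ is exact, this gives
\begin{equation}\label{Shift}
PQN \simeq \cofib(P j_N) \simeq \Sigma \cofib(u_{PN}).
\end{equation}
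The case $N = C$ reads $C_1^1 \simeq \Sigma \cofib(u_{\Sph})$.

The comodule $\iota \Sph$ is the fiber of $C_0^\infty \to C_1^\infty$, so it is tame by Theorem~\ref{Cohomology} and Lemma~\ref{Tame}.  For any $Y$, the composite
\[
Y \xrightarrow{1 \sm u_{\Sph}} Y \sm P \iota \Sph \xrightarrow[\simeq]{\theta} P \iota Y
\]
is adjoint to the identity of $\iota Y$, so it is $u_Y$.  Therefore $\Sigma \cofib(u_Y) \simeq Y \sm C_1^1$, and \eqref{Shift} becomes $PQN \simeq PN \sm C_1^1$.  Now take $N = C_n^\infty$.
\end{proof}

Lemma~\ref{Functorial} and Theorems~\ref{Cohomology} and~\ref{Powers} complete the proof of the main Theorem.

\subsection{Comparison with cotensor powers}

Although the proof does not need it, we check that our tower for a formal curve is the one in \cite{Peterson}.  For a right comodule $N$ and a left comodule $L$, the cotensor product $N \cotensor_C L$ is the totalization of the cobar construction $\Omega(N; C; L) = N \sm C^{\sm \bullet} \sm L$.  Peterson's stages are the cotensor powers of $M = \cofib \eta$.

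\begin{lemma}
For any $X$ and $N$, the sequence of spectra $PN \to N \to QN$ is equivalent to
\[
N \cotensor_C \Sph \to N \cotensor_C C \to N \cotensor_C M.
\]
If $N$ is tame, all three totalizations commute with $Y \sm -$ for every $Y$.
\end{lemma}
\begin{proof}
The standard cofree resolution $N \to \Omega(N; C; C)$ is a limit diagram of comodules which splits on underlying spectra \cite[Section 4.7.2]{LurieHA}.  By Lemma~\ref{Cofree}, $\eta$ identifies $\Omega(N; C; \Sph)$ with $P \Omega(N; C; C)$.  As $P$ preserves limits, totalizing gives the first claim.  Under this identification, $\theta_{Y,N}$ is the interchange map for the first totalization.  The second totalization is split, and the third is the cofiber of the other two.
\end{proof}

So $C_2^\infty \simeq M \cotensor_C M$ for every $X$, and $C_1^1$ is Peterson's tangent spectrum.  For a formal curve, all the $C_n^\infty$ are tame.  The interchange in the Lemma is then what allows the right coaction on $M$ to pass through the totalization, giving equivalences of comodules $C_{n+1}^\infty \simeq C_n^\infty \cotensor_C M$.  Inductively, $C_n^\infty \simeq M^{\cotensor_C n}$.

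\section{Formal curves and Picard elements}

\subsection{Cell structures}

Set $T = C_1^1$ and $C_0^n = \fib(C \to C_{n+1}^\infty)$.

\begin{corollary}\label{Cells}
If $X_E$ is a formal curve, then $T$ is invertible, there are cofiber sequences $C_0^{n-1} \to C_0^n \to T^{\sm n}$, and $\colim_n C_0^n \simeq \Sigma^\infty_+ X$.
\end{corollary}
\begin{proof}
Theorem~\ref{Thom} gives $E \sm T \simeq E$ as $E$--modules, so $K_* T$ is one--dimensional.  This characterizes the invertible spectra \cite[Theorem 1.3]{HMS}.  The cofiber sequences come from the octahedral axiom and Theorem~\ref{Powers}.  It remains to see that $W = \colim_n C_n^\infty$ vanishes.  Since $A$ is $I$--adically complete, $\lim_n I^n$ and $\lim^1_n I^n$ are zero, and the Milnor sequence gives $E^* W = 0$.  Then $E \sm W = 0$ by Lemma~\ref{Nakayama}, so $K_* W = 0$ and $W = 0$.
\end{proof}

\subsection{The Eilenberg--Mac Lane example}

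The formal scheme of $K(\Z, d+1)$ is a formal curve, by the calculation of Ravenel and Wilson~\cite{RavenelWilson}; Hopkins and Lurie~\cite[Sections 2 and 3.4]{HopkinsLurie} treat all primes and the lift to $E$--theory.  Applying Corollary~\ref{Cells} gives the Corollary of the introduction.

For $p \gg d$, Peterson goes on to recognize this $T$ as the determinantal sphere from its Morava module \cite[Section 3.3]{Peterson}.  At small primes an invertible spectrum need not be determined by its Morava module, and we do not address his separate question of comparing $T$ with other models, such as that of \cite{BBGS}.

\end{document}
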